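# Limits in homotopy coherent nerves: a proof by filling one box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Verity proved that a cone in the homotopy coherent nerve of a Kan-enriched category is a limit cone exactly when its transpose is a pseudo homotopy limit cone. We give a short proof using only classical facts about Kan complexes. In cubical coordinates, the lifting problem that defines a limit asks to deform a single cube, relative to its boundary, into the image of the comparison map. Both implications follow directly.

## 1. The theorem

Write $\mathfrak C\dashv N$ for homotopy coherent realisation and the homotopy coherent nerve. Let $\mathcal C$ be a category enriched in Kan complexes, not necessarily small. Let $X$ be a simplicial set and $d\colon X\to N\mathcal C$ a diagram, with transpose $D\colon\mathfrak CX\to\mathcal C$.

A *cone* over $d$ is an extension $\lambda\colon\Delta^0\star X\to N\mathcal C$ of $d$, that is, a vertex of the slice $N\mathcal C_{/d}$. It is a *limit cone* if, for all $n\ge1$, every sphere $\partial\Delta^n\to N\mathcal C_{/d}$ with last vertex $\lambda$ extends to $\Delta^n$. This is Joyal's definition [J], and it is the form used in [RV, §6.1].

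Let $\bot$ be the cone point of $\Delta^0\star X$, and put
$$
W_X=\mathfrak C[\Delta^0\star X](\bot,-)\colon\mathfrak CX\to\mathrm{sSet},
\qquad P(c)=\{W_X,\mathcal C(c,D-)\}.
$$
Braces denote the simplicial set of simplicial natural transformations. Thus $P$ is a simplicial presheaf on $\mathcal C$. Its values are Kan complexes, and transposition identifies cones having apex $\ell$ with vertices of $P(\ell)$ (Lemma 2). A cone $\lambda\in P(\ell)$ is a *pseudo homotopy limit cone* if
$$
\lambda_c\colon\mathcal C(c,\ell)\longrightarrow P(c),\qquad f\longmapsto\lambda\circ f,
$$
is a homotopy equivalence for every object $c$.

> **Theorem** (Riehl–Verity). A cone over $d$ is a limit cone in $N\mathcal C$ if and only if its transpose is a pseudo homotopy limit cone over $D$.
>
> Consequently, $d$ has a limit if and only if $D$ has a pseudo homotopy limit, and $N\mathcal C$ is complete if and only if $\mathcal C$ has pseudo homotopy limits of all shapes $X$.

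The statement for colimits follows from $N(\mathcal C^{\mathrm{op}})\cong(N\mathcal C)^{\mathrm{op}}$.

### Previous proofs

Lurie [HTT, Theorem 4.2.4.1] proved the analogous comparison for simplicial functors between fibrant simplicial categories. His proof rests on the rectification theorem [HTT, Proposition 4.2.4.4].

The formulation above is from [RV]. The "if" direction there uses a formula for $\mathfrak C$ of a join, proved with simplicial computads, together with the theory of flexible weights. The "only if" direction embeds a small $\mathcal C$ in a model category of simplicial presheaves and applies the first direction there. It also invokes the theorem that $\mathcal C$ and $N\mathcal C$ have equivalent mapping spaces.

Kerodon [K, Tag 03BB] treats strict diagrams indexed by an ordinary category. Its development passes through the mapping-space theorem, corepresentable functors, and limits in the $\infty$-category of spaces [K, Tags 01LE, 038P, 039L, 03BA]. The mapping-space theorem itself has a direct proof, due to Hebestreit and Krause [HK], using Reedy cofibrant cosimplicial objects.

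Rovelli [R] extends the "if" direction to weighted limits using necklaces. Moser, Rasekh and Rovelli [MRR] compare limits across models of $(\infty,n)$-categories.

### What is new

The contribution is the proof, which makes two simplifications.

1. **The converse is direct.** One explicit family of spheres shows that $\lambda_c$ is bijective on homotopy groups. This removes the mapping-space theorem, the presheaf model category and the smallness hypothesis. I know of no earlier proof of this direction that avoids both the mapping-space theorem and straightening.
2. **The slice is computed one simplex at a time.** In this form the join formula says only that a product of two cubes is a cube. No computads, necklaces or flexible weights are needed.

The final box-filling step in the "if" direction is that of [RV], and Lemma 3 is an adjoint form of their join formula. The cubical coordinates go back to Vogt [V] and Cordier–Porter [CP]. The test spheres are modelled on the simplices of one-sided mapping spaces, which have one totally degenerate facet [HTT, §2.2.2]. See [H] for a related calculation with spheres.

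### What is assumed

Put $I=\Delta^1$, with the convention $\partial I^0=\emptyset$. The only homotopy theory used consists of three textbook facts [GJ, Chapters I–II]. Let $g\colon A\to B$ be a map of Kan complexes.

**(K1)** For $K\subseteq L$, the restriction $B^L\to B^K$ is a Kan fibration. Kan fibrations are stable under products, pullbacks and limits of towers.

**(K2)** If $g$ is a homotopy equivalence, its path fibration
$$
E_g=\{(a,\gamma)\in A\times B^I:\gamma(1)=g(a)\}\longrightarrow B,\qquad(a,\gamma)\longmapsto\gamma(0),
$$
has the right lifting property against all monomorphisms.

**(K3)** If $g$ is bijective on $\pi_0$ and on all homotopy groups at all base points, it is a homotopy equivalence. Here $\pi_k(A,a)$ can be computed as the set of simplicial maps $(I^k,\partial I^k)\to(A,a)$ modulo homotopy relative to $\partial I^k$.

We do not even use that $N\mathcal C$ is a quasi-category.

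## 2. Coordinates

For a finite set $T$, let $I^T$ be the cube with coordinates $t_j$, $j\in T$. Intervals such as $(i,k)$ are intervals of integers.

By definition, $\mathfrak C\Delta^n(i,k)=I^{(i,k)}$ for $i<k$, and composition through $j$ is the inclusion of the face $t_j=1$. So for any simplicial category $\mathcal D$, an $n$-simplex of $N\mathcal D$ consists of objects $c_0,\dots,c_n$ and cubes $f_{ik}\colon I^{(i,k)}\to\mathcal D(c_i,c_k)$ satisfying
$$
f_{ik}|_{t_j=1}=f_{jk}\circ f_{ij}\qquad(i<j<k).\tag{1}
$$
Its $j$th facet is obtained by discarding $c_j$ and the cubes that start or end at $j$, and setting $t_j=0$ in the others.

For $n\geq 1$, define the open box
$$
U^n=(\partial I^{n-1}\times I)\cup(I^{n-1}\times\{0\})\subset I^n.
$$
It is the union of all faces except the lid $t_n=1$.

**Lemma 1.** *Let $n\ge1$.*

*(a) A map $\partial\Delta^n\to N\mathcal D$ is a solution of (1) in which $f_{0n}$ is defined only on $\partial I^{n-1}$.*

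*(b) A map $\Lambda^{n+1}_{n+1}\to N\mathcal D$ is a solution of (1), on the vertices $0,\dots,n+1$, in which $f_{0n}$ is defined only on $\partial I^{n-1}$ and $f_{0,n+1}$ only on $U^n$.*

*The equations are imposed wherever they are defined.*

*Proof.* In both cases a map is a compatible family of facets numbered $0,\dots,n$. A partial solution restricts to such a family.

Conversely, suppose the facets are given. The cubes not named in the statement come from facets $0$ and $n$. On a face $t_j=0$, a named cube is prescribed by facet $j$. On a face $t_j=1$ with $j<n$, it is prescribed by (1). These prescriptions agree on overlaps:

- on two $0$-faces, by compatibility of the facets;
- on a $0$-face and a $1$-face, by (1) in the corresponding facet;
- on two $1$-faces, by associativity.

In (b) there remains the equation $f_{0,n+1}|_{t_n=1}=f_{n,n+1}\circ f_{0n}$ on $\partial I^{n-1}$. On $t_j=0$ it is an equation of facet $j$. On $t_j=1$ both sides equal $f_{n,n+1}\circ f_{jn}\circ f_{0j}$. ∎

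For a map $Y\to X$, let $P_Y$ be the analogue of $P$ for the restricted diagram. For a simplex $\sigma\colon\Delta^m\to X$ we also write it as $P_\sigma$.

**Lemma 2.**

*(a) Cones over $d$ with apex $c$ correspond, by transposition, to vertices of $P(c)$.*

*(b) $P\cong\lim_\sigma P_\sigma$, where $\sigma$ ranges over the category of simplices of $X$.*

*(c) Each $P(c)$ is a Kan complex.*

*Parts (a) and (b) hold for any simplicial category $\mathcal C$.*

*Proof.* The *collage* of a simplicial functor $V\colon\mathcal A\to\mathrm{sSet}$ is obtained from $\mathcal A$ by adjoining an object $\bot$, with mapping spaces $V(a)$ from $\bot$ to $a$ and no other new non-identity arrows. A functor from the collage to $\mathcal D$ consists of a functor $G\colon\mathcal A\to\mathcal D$, an object $c$, and a transformation $V\to\mathcal D(c,G-)$. By inspection, $\mathfrak C[\Delta^0\star\Delta^m]$ is the collage of $W_{\Delta^m}$.

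Let $V=\operatorname{colim}_\sigma\sigma_!W_{\Delta^m}$, where $\sigma_!$ is simplicial left Kan extension along $\mathfrak C\sigma$. For every $F\colon\mathfrak CX\to\mathrm{sSet}$ we then have
$$
\{V,F\}\cong\lim_\sigma\{W_{\Delta^m},F\circ\mathfrak C\sigma\}.
$$
So a functor from the collage of $V$ to $\mathcal D$ consists of a diagram $X\to N\mathcal D$, an object $c$, and a compatible family of cones with apex $c$ over the simplices of $X$. This is exactly a map $\Delta^0\star X\to N\mathcal D$. Hence the collage is $\mathfrak C[\Delta^0\star X]$ and $V\cong W_X$, which proves (a) and (b).

By (b), $Y\mapsto P_Y(c)$ turns colimits of simplicial sets over $X$ into limits. By (K1) and the skeletal filtration of $X$, part (c) follows once each map $P_{\Delta^m}(c)\to P_{\partial\Delta^m}(c)$ is a Kan fibration.

For a simplicial set $K$, let $\mathcal C^K$ have the objects of $\mathcal C$ and mapping spaces $\mathcal C(a,b)^K$. Apply (a) to $\mathcal C^K$. It identifies maps from $K$ to $P_{\Delta^m}(c)$, respectively $P_{\partial\Delta^m}(c)$, with maps from $\Delta^{m+1}$, respectively $\partial\Delta^{m+1}$, to $N(\mathcal C^K)$ that have initial vertex $c$ and opposite facet $d\sigma$. This is natural in $K$. By Lemma 1(a), our map is therefore a pullback of
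$$
\mathcal C(c,x_m)^{I^m}\to\mathcal C(c,x_m)^{\partial I^m},
$$
where $x_m$ is the last vertex of $d\sigma$. Now apply (K1). ∎

**Lemma 3.** *An $n$-simplex of $N\mathcal C_{/d}$ is an $n$-simplex $(c_i,f_{ij})$ of $N\mathcal C$ together with maps $p_i\colon I^{(i,n]}\to P(c_i)$, for $0\le i\le n$, satisfying*
$$
p_i|_{t_j=1}=p_j\circ f_{ij}\qquad(i<j\le n).\tag{2}
$$
*Its $j$th facet is obtained by discarding the data indexed by $j$ and setting $t_j=0$. In particular, its last vertex is the cone $p_n$.*

*Proof.* Fix an $n$-simplex $(c_i,f_{ij})$. To extend it and $d$ to $\Delta^n\star X$ is to extend it and $d\sigma$ to $\Delta^n\star\Delta^m$, compatibly for all $\sigma\colon\Delta^m\to X$.

Fix $\sigma$, and write $(x_y,e_{yz})$ for the objects and cubes of $d\sigma$. The cubes still to be chosen run from some $i\in[n]$ to some $y\in[m]$. The vertices between these two are $(i,n]\sqcup[0,y)$, so the cubes are maps
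$$
h_{iy}\colon I^{(i,n]}\times I^{[0,y)}\longrightarrow\mathcal C(c_i,x_y).
$$
Write $s_y$ for the coordinates of the second factor. The equations (1) become
$$
h_{iz}|_{s_y=1}=e_{yz}\circ h_{iy},\qquad h_{iy}|_{t_j=1}=h_{jy}\circ f_{ij}.
$$
Since $I^{[0,y)}=W_{\Delta^m}(y)$, the first says that $(h_{iy})_y$ is a map $p_i^\sigma\colon I^{(i,n]}\to P_\sigma(c_i)$. The second says that these maps satisfy (2).

Simplicial operators on $[m]$ act only on the second factor. So compatibility in $\sigma$ says that the $p_i^\sigma$ form a map to $\lim_\sigma P_\sigma(c_i)=P(c_i)$. The description of facets is inherited from that in $N\mathcal C$. ∎

## 3. Proof of the theorem

Fix a cone $\lambda\in P(\ell)$.

Adjoin to $\mathcal C$ an object $\top$, with mapping spaces $P(c)$ from $c$ to $\top$ and no other new non-identity arrows. Equation (2) then becomes a case of (1), with $c_{n+1}=\top$ and $f_{i,n+1}=p_i$. By Lemma 3, a sphere $\partial\Delta^n\to N\mathcal C_{/d}$ is the same as a horn $\Lambda^{n+1}_{n+1}$ in the enlarged nerve with vertices $c_0,\dots,c_n\in\mathcal C$ and $\top$. Lemma 1(b) gives the following description.

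> A **sphere** with last vertex $\lambda$ is a solution $(c_i,f_{ij},p_i)$ of (1) and (2), with $c_n=\ell$ and $p_n=\lambda$, in which $f_{0n}$ is defined only on $\partial I^{n-1}$ and $p_0$ only on $U^n$.
>
> A **filler** is a pair of extensions
> $$\bar f\colon I^{n-1}\to\mathcal C(c_0,\ell),\qquad\bar p\colon I^{n-1}\times I\to P(c_0)$$
> of $f_{0n}$ and $p_0$ such that
> $$\bar p|_{t_n=1}=\lambda\circ\bar f.\tag{3}$$

No other condition on a filler is needed, because every other instance of (1) or (2) involves only data already given.

### A pseudo homotopy limit cone is a limit cone

Take a sphere with last vertex $\lambda$, and put $g=\lambda_{c_0}$. The map $f_{0n}$ and the sides $p_0|_{\partial I^{n-1}\times I}$ of the box define the top arrow of a commutative square
$$
\begin{array}{ccc}
\partial I^{n-1}&\longrightarrow&E_g\\
\downarrow&&\downarrow\\
I^{n-1}&\longrightarrow&P(c_0),
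\end{array}
$$
whose bottom arrow is $p_0|_{t_n=0}$. Since $g$ is a homotopy equivalence, (K2) provides a lift. A lift is exactly a pair of extensions $(\bar f,\bar p)$ satisfying (3).

### A limit cone is a pseudo homotopy limit cone

Suppose $\lambda$ is a limit cone. Fix $c$, and write $g\colon A\to B$ for $\lambda_c\colon\mathcal C(c,\ell)\to P(c)$.

For $n=1$, a sphere with $c_0=c$ is just a vertex $b$ of $B$. A filler is a vertex $a\in A$ with an edge from $b$ to $g(a)$. So $g$ is surjective on $\pi_0$.

**Claim.** *Let $k\ge1$ and let $a$ be a vertex of $A$. Suppose that $v\colon\partial I^k\to A$ is constant at $a$ on every face $t_j=1$, and that $u\colon I^k\to B$ extends $gv$. Then $v$ extends to a map $\bar f\colon I^k\to A$ with $u\simeq g\bar f$ relative to $\partial I^k$.*

*Proof of the claim.* Put $n=k+1$, $c_0=c$ and $c_1=\dots=c_n=\ell$. Define
$$
f_{0n}=v,\qquad p_0(t_1,\dots,t_n)=u(t_1,\dots,t_k)\quad\text{on }U^n.
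$$
Let all other cubes be constant:
$$
f_{0j}=a\quad(0<j<n),\qquad f_{ij}=\mathrm{id}_\ell\quad(0<i<j\le n),\qquad p_i=\lambda\quad(0<i\le n).
$$
We check (1) and (2).

- For $i>0$ they read $\mathrm{id}=\mathrm{id}\circ\mathrm{id}$ and $\lambda=\lambda\circ\mathrm{id}$.
- For $i=0$ and $j<n$ they read $a=\mathrm{id}\circ a$ and $g(a)=\lambda\circ a$, by the hypothesis on $v$.
- For $i=0$ and $j=n$ only (2) applies, and it reads $u=gv$ on $\partial I^k$.

So this is a sphere with last vertex $\lambda$, and it has a filler $(\bar f,\bar p)$. The map $\bar f$ extends $v$. By (3), $\bar p$ is a homotopy from $u$ to $g\bar f$, and it is constant on $\partial I^k$ because it extends $p_0$. ∎

Taking $v$ constant at $a$ shows that $g$ is surjective on $\pi_k$ at $a$, for every $k\geq1$.

For injectivity, let $k\ge1$ and $\alpha\colon(I^{k-1},\partial I^{k-1})\to(A,a)$. Suppose that $u\colon I^{k-1}\times I\to B$ is a homotopy, relative to the boundary, from $g\alpha$ to the constant map at $g(a)$. Let $v$ be $\alpha$ on the face $t_k=0$ and constant at $a$ on all other faces. The claim extends $v$ to $I^k$. This extension is a homotopy, relative to the boundary, from $\alpha$ to the constant map at $a$.

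For $k=1$, since $a$ is arbitrary, this shows that $g$ is injective on $\pi_0$. For $k\ge2$ it shows that $g$ has trivial kernel on $\pi_{k-1}(A,a)$.

By (K3), $g=\lambda_c$ is a homotopy equivalence. This proves the statement about cones. The statements about existence and completeness follow because transposition is a bijection on diagrams and on cones. ∎
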